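\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bF}{{\mathbf F}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Kasner regions near crushing singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a scale-invariant curvature bound, Lott gave conditions for the blowup limits of a vacuum spacetime to be Kasner-like, meaning spatially scalar-flat with constant lapse. We show that near a crushing singularity, in any dimension, ``Kasner-like'' can be replaced by ``Kasner'' at almost every point. In three spatial dimensions we also obtain convergence of the Kasner exponents.
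\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the appearance of Kasner geometry near an initial singularity when there are no symmetries. Subsection \ref{s1.1} reviews earlier work, Subsection \ref{s1.2} explains the method and Subsection \ref{s1.3} summarizes what is gained. The precise statements are in Subsection \ref{s1.4}.

\subsection{Scenario} \label{s1.1}

The Kasner spacetimes are
\begin{equation} \label{kasner}
g=-\frac{1}{n^2}dt^2+\sum_{i=1}^n t^{2p_i}(dx^i)^2,\qquad \sum p_i=\sum p_i^2=1 .
\end{equation}
In the picture of Belinskii, Khalatnikov and Lifshitz \cite{BKL}, an observer who approaches a generic vacuum singularity sees a succession of such geometries. Convergence to Kasner behavior is known in symmetry classes such as the Gowdy spacetimes \cite{IM,R1}, and for perturbations of subcritical Kasner solutions \cite{FRS}. Ringstr\"om \cite{R2} has a conditional theory without symmetries, for singularities that are assumed to be silent and anisotropic.

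Our starting point is Lott's paper \cite{L3}. He assumes a constant mean curvature (CMC) foliation, a scale-invariant curvature bound and an asymptotic upper bound on the spatial scalar curvature $R$. Where the volume density decays like the Hubble time $t$, he shows that the blowup limits lie in a class $\cK$ of flows with $R=0$ and constant lapse. If the decay is slightly faster, the same holds for most scales.

The conditions that define $\cK$ are scalar ones. An element of $\cK$ on a compact orientable $3$-manifold with an aspherical prime factor is Kasner \cite[Proposition 9]{L2}. Blowup limits are usually noncompact, though, and \cite[Subsection 1.4]{L3} leaves open whether they are Kasner. No local argument can show this; see Example \ref{RT}.

\subsection{Techniques} \label{s1.2}

Besides the normalized volume of \cite{L2}, we use the quantity
\[
t^3\int_X|\Rm|_T^2\,\dvol_{h(t)} .
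\]
For $n=3$ it is a normalized Bel--Robinson energy. That energy and its evolution equation are standard \cite{CK,AM,An}, as is the view of the Bianchi identities as Yang--Mills equations, which we use for general $n$ (see, for example, \cite{KRS}). Our main observation is that with this power of $t$, the time derivative is a nonnegative quadratic form in the curvature, up to terms that vanish on $\cK$. The equality case singles out the Kasner flows. Energies that are monotone in the same direction were used for Gowdy spacetimes in \cite{IM,L2}.

Limits are taken with the compactness theory of Anderson \cite{A} and Lott \cite{L1,L2}. The proof that the exponents converge imitates Doob's upcrossing argument for martingales. The proof of Theorem \ref{B} uses a counting argument modelled on the volume estimates of hyperbolic dynamics \cite{BR}.

\subsection{Objectives} \label{s1.3}

We replace $\cK$ by the actual Kasner flows in Theorems 1.4 and 1.5 of \cite{L3}, at almost every point. In the first of these we take the slices to be compact, as they are for a crushing singularity, and we weaken the scalar curvature hypothesis to an integral one. When $n=3$ we show in addition that the limiting Kasner geometry is unique, and that the Kretschmann scalar blows up unless this geometry is flat.

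We do not show that every element of $\cK$ is Kasner. Thus a null set of exceptional points remains possible. At those points we prove an averaged statement.

\subsection{Main results} \label{s1.4}

Let $X$ be a connected $n$-manifold, $n\ge2$. A CMC Einstein flow $\cE$ is a Ricci-flat metric $g=-L^2dt^2+h(t)$ on $(0,t_0]\times X$ whose slices have mean curvature $H=-n/t$. We write $K$ for the second fundamental form and $T$ for the future unit normal. As in \cite{L3}, the flow is smooth, the slices are complete and $L$ is bounded on compact time intervals. Let $|\Rm|_T^2$ be the sum of the squares of the curvature components in an orthonormal frame with $e_0=T$. The flow is {\em type-I} if $|\Rm|_T\le Ct^{-2}$.

The rescaled flow $\cE_s$ has lapse $L(su)$ and spatial metric $s^{-2}h(su)$. Let $\cK$ be the class of pointed type-I flows on the time interval $(0,\infty)$ with $R=0$ and $L=\frac1n$. Let $\cK_0\subset\cK$ consist of those that are locally of the form (\ref{kasner}). No noncollapsing is assumed, so as in \cite[Subsection 3.4]{L3}, flows on \'etale groupoids are allowed in both classes. The notions of convergence are recalled in Subsection \ref{s2.2}. ``Almost every'' refers to Lebesgue measure, and $R_+=\max(R,0)$.

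\begin{theorem} \label{A}
Let $\cE$ be a type-I CMC Einstein flow on a compact manifold $X$, with
\begin{equation} \label{hyp}
\int_0^{t_0}\int_X R_+\,\dvol_{h(t)}\,dt<\infty .
\end{equation}
Let $X_+$ be the set of $x\in X$ for which $\dvol_{h(t)}(x)$ is not $o(t)$ as $t\to0$. Then the following hold for almost every $x\in X_+$.
\begin{enumerate}
\item As $s\to0$, the pointed flows $(\cE_s,x)$ approach $\cK_0$ in the weak $W^{2,p}$-topology and the $C^{1,\alpha}$-topology.
\item If $n=3$ then the eigenvalues of $K/H$ at $(t,x)$ converge as $t\to0$. Hence all blowup limits at $x$ have the same Kasner exponents.
\item If $n=3$ and these exponents are not $(1,0,0)$, up to order, then
\[
\limsup_{t\to0}\,t^4\,(R_{\alpha\beta\kappa\lambda}R^{\alpha\beta\kappa\lambda})(t,x)>0 .
\]
\end{enumerate}
\end{theorem}

For compact $X$, the hypotheses of \cite[Theorem 1.4]{L3} imply (\ref{hyp}) and $x\in X_+$; see Subsection \ref{s3.2}. Part (2) says that almost everywhere on $X_+$ the singularity is weakly velocity dominated, in Rendall's sense \cite{Re}.

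To state the other results, we count the scales at which the geometry is not Kasner.

\begin{definition}
Let $j\ge0$ be an integer. The pair $(j,x)$ is $\epsilon$-bad if for some $\tau\in[j,j+1]$, the pointed flow $(\cE_{t_0e^{-\tau}},x)$ is not $\epsilon$-close to $\cK_0$ in the $C^{1,\alpha}$-topology. Let $\nu_\epsilon(x;k,l)$ be the number of integers $j\in[k,l)$ for which $(j,x)$ is $\epsilon$-bad.
\end{definition}

In the next two theorems $X$ may be noncompact. The first has the hypotheses of \cite[Theorem 1.5]{L3}, which allow Mixmaster behavior.

\begin{theorem} \label{B}
Let $\cE$ be a type-I CMC Einstein flow with $\limsup_{t\to0}\sup_X t^2R\le0$. The following holds for almost every $x\in X$. If there is no $\beta>0$ for which $\dvol_{h(t)}(x)=O(t^{1+\beta})$, then for every $\epsilon>0$,
\[
\liminf_{M\to\infty}\frac{\nu_\epsilon(x;0,M)}{M}=0 .
\]
If $\dvol_{h(t)}(x)=t^{1+o(1)}\dvol_{h(t_0)}(x)$ then the lower limit is a limit.
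\end{theorem}

The last theorem has no exceptional set. It applies at each point covered by \cite[Theorem 1.4]{L3}.

\begin{theorem} \label{C}
Let $\cE$ be a type-I CMC Einstein flow, and suppose that $(\cE_s,x)$ approaches $\cK$ as $s\to0$. For each $\epsilon>0$ there is a $C_\epsilon$ with the following property. Given an integer $\Lambda\ge1$, if $k$ is large enough and $t=t_0e^{-k}$, then $\nu_\epsilon(\,\cdot\,;k,k+\Lambda)$ is bounded by a function whose mean on $B_{h(t)}(x,t/n)$ is at most $C_\epsilon\sqrt\Lambda$.
\end{theorem}

Section \ref{s2} sets up the equations and the limits. The theorems are proved in Section \ref{s3}. Section \ref{s4} contains examples.

\section{CMC Einstein flows} \label{s2}

From now on $\cE$ is a fixed type-I flow. Constants $C$, and those implicit in $O(\cdot)$, may depend on $\cE$ but not on the spacetime point.

\subsection{CMC spacetimes}

The vacuum equations are $R=|K|^2-H^2$, $\Div K=0$, $\partial_th=-2LK$ and
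\[
\partial_tK_{ij}=LHK_{ij}-2LK_{ik}K^k_{\ j}-L_{;ij}+LR_{ij}.
\]
We normalize by $\theta=-H=n/t$. Put
\[
\tau=\log\frac{t_0}{t},\quad \gamma=\theta^2h,\quad N=nL,\quad P=H^{-1}h^{-1}K,\quad \mu_\tau=\theta\dvol_h .
\]
Let $S$ and $\rho$ be the Ricci endomorphism and the scalar curvature of $\gamma$, and let $p_1,\dots,p_n$ be the eigenvalues of $P$. Unless otherwise indicated, spatial norms, derivatives, distances $d_\tau$ and balls $B_\tau(x,r)$ refer to $\gamma(\tau)$. On each slice, $\mu_\tau$ is a constant multiple of $\dvol_\gamma$. The equations become
\begin{gather}
\Tr P=1,\qquad |P|^2=1+\rho,\qquad \Div P=0, \label{con}\\
\partial_\tau\gamma=2\gamma((I-NP)\,\cdot,\cdot),\qquad
\partial_\tau P=NS-\nabla^2N+(N-1)P. \label{ev}
\end{gather}
Taking traces in (\ref{ev}) gives
\begin{equation} \label{lapse}
\partial_\tau\mu_\tau=(1-N)\mu_\tau,\qquad (1-\triangle)(N-1)=-N\rho .
\end{equation}
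The deviation from $\cK$ is measured by
\[
\Upsilon=|N-1|+|\nabla N|+|\rho| .
\]

\subsection{Rescaling limits} \label{s2.2}

Let $p<\infty$ and $\alpha\in(0,1)$ be arbitrary. Pointed flows converge if, after pulling back by time-independent maps, $(L,h)$ converges weakly in $W^{2,p}$ and strongly in $C^{1,\alpha}$ on compact subsets of the limit spacetime. For a groupoid limit these maps are local diffeomorphisms, defined on charts of the unit space. Our arguments on limits take place in such charts.

A family {\em approaches} a class of flows as $s\to0$ if every sequence $s_i\to0$ has a subsequence along which it converges to a member of the class. Being {\em $\epsilon$-close} means being within $\epsilon$ in $C^{1,\alpha}$ for times in $(\epsilon,\epsilon^{-1})$, on the time-one ball of radius $\epsilon^{-1}$. See \cite[Subsections 2.2 and 3.4]{L3}.

We use the following result. Part (b) is the compactness theorem of \cite{A}, \cite[Proposition 3.2]{L1} and \cite[Proposition 11]{L2}, and part (a) lists the estimates on which it rests. We replace $t_0$ by $t_0/e$ so that $\tau=0$ is an interior time; this does not affect the theorems.

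\begin{proposition} \label{cpt}
(a) We have $|P|+|\Rm_\gamma|\le C$ and $C^{-1}\le N\le n$. There is an $r_0>0$ so that for each $(\tau,x)$, the exponential map of $\gamma(\tau)$ is nonsingular on the ball $\widetilde B(4r_0)\subset T_xX$. In harmonic coordinates for the pullback of $\gamma(\tau)$, the pullbacks of $N$, $\gamma$ and $\gamma^{-1}$ are uniformly bounded in $W^{2,p}$ and $C^{1,\alpha}$ on $[\tau,\tau+1]\times\widetilde B(4r_0)$.

(b) If $s_i\to0$ and $x_i\in X$ then a subsequence of $(\cE_{s_i},x_i)$ converges to a CMC Einstein flow, defined for all positive times, on a connected manifold or on an \'etale groupoid with connected orbit space.
\end{proposition}

By (a), $|\nabla N|$ is bounded, and $N$ and the ordered eigenvalues of $P$ are uniformly continuous in $\tau$. The Codazzi equation bounds $\nabla_iP_{jk}-\nabla_jP_{ik}$. Since $\Div P=0$, elliptic estimates bound $\nabla P$ in $L^p(\widetilde B(3r_0))$ on each slice.

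We will also need the least expansion over one unit of time,
\begin{equation} \label{a}
a(\tau,x)=\max\Big(0,\ \min_{0\ne v\in T_xX}\log\frac{|v|_{\gamma(\tau+1)}}{|v|_{\gamma(\tau)}}\Big).
\end{equation}
By (a), this is a locally Lipschitz function with $a+|\nabla a|\le C$.

For $f\ge0$, let $\cA_rf(\tau,x)$ be the mean of $f(\tau,\cdot)$ on $B_\tau(x,r)$. For $r\le 3r_0$, let $\widetilde\cA_rf(\tau,x)$ be the mean of its pullback on $\widetilde B(r)$.

\begin{lemma} \label{avg}
The following hold on each slice, with constants depending on the radii.
\begin{enumerate}
\item If $B(x,r)\subset B(y,r')$ then $\cA_rf(x)\le C\cA_{r'}f(y)$.
\item If $U'$ contains the $r$-neighborhood of $U$ then $\int_U\cA_rf\,d\mu\le C\int_{U'}f\,d\mu$. Also, $\int_Xf\,d\mu\le C\int_X\cA_rf\,d\mu$.
\item If $r\le r_0$ then $\widetilde\cA_rf\le C\cA_rf$ and $\cA_rf\le C\widetilde\cA_{3r}f$.
\end{enumerate}
\end{lemma}
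\begin{proof}
Parts (1) and (2) follow from volume comparison and Fubini's theorem. For (3), let $m(y,r)$ be the number of preimages of $y$ in $\widetilde B(r)$. Path lifting gives $m(y,r)\le m(y',3r)$ for $y,y'\in B(x,r)$. Integrating in $y'$, or in $y$, gives $m(y,r)\operatorname{vol}B(x,r)\le C$ and $m(y',3r)\operatorname{vol}B(x,r)\ge C^{-1}$. This implies (3).
\end{proof}

\section{Asymptotic geometry} \label{s3}

Subsection \ref{s3.1} gives the energy formula and its equality case. Theorem \ref{A} is proved in Subsections \ref{s3.2} and \ref{s3.3}. Theorems \ref{B} and \ref{C} are proved in Subsection \ref{s3.4}.

\subsection{Curvature energy} \label{s3.1}

Take a $g$-orthonormal frame with $e_0=T$ and $Pe_i=p_ie_i$. On $\mathfrak{so}(1,n)$ we use the positive definite inner product $\langle U,U'\rangle=\frac12\Tr(U^tU')$, which depends only on $T$. This Lie algebra is the orthogonal sum of the rotations, which annihilate $T$, and the boosts $\bb(v)$. Here $\bb(v)T=v$ and $\bb(v)y=g(v,y)T$ for $v,y\perp T$. We write $v\wedge v'$ for the rotation $[\bb(v),\bb(v')]$. The boosts $\bb_i=\bb(e_i)$ are orthonormal. The operator $[\bb_i,\cdot\,]$ is self-adjoint with eigenvalues $0,\pm1$, and it sends rotations to boosts and boosts to rotations.

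Put $F_{\alpha\beta}=\theta^{-2}\Rm_g(e_\alpha,e_\beta)\in\mathfrak{so}(1,n)$. The Gauss equation and Ricci-flatness give
\begin{equation} \label{gauss}
F_{ij}^{\rm rot}=\theta^{-2}\Rm_h(e_i,e_j)+p_ip_j\,e_i\wedge e_j,\qquad
F_{0j}^{\rm boost}=-\bb(Ee_j),
\end{equation}
where $E=S+P-P^2$. Put $Q=\frac12\sum_{\alpha<\beta}|F_{\alpha\beta}|^2=\frac18\theta^{-4}|\Rm|_T^2$, and $D=\sum_jD_j$, where
\begin{equation} \label{D}
D_j=(|P|+p_j)|F_{0j}|^2+(|P|-p_j)\sum_{i\ne j}|F_{ij}|^2
+2\sum_{i\ne j}p_i\langle F_{ij},[\bb_i,F_{0j}]\rangle .
\end{equation}
The sum $D$ does not depend on the frame. It is a quadratic form in $F$ whose coefficients are continuous in $P$.

\begin{proposition} \label{energy}
Each $D_j$ is nonnegative. There is a spatial vector field $J$ so that $Q+D+|J|\le C$ and
\begin{equation} \label{en}
\partial_\tau(Q\,\mu_\tau)=\big(-D+\Div J+O(\Upsilon)\big)\mu_\tau .
\end{equation}
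\end{proposition}
\begin{proof}
The last term in (\ref{D}) has absolute value at most
\[
2\,(|P|^2-p_j^2)^{1/2}\,|F_{0j}|\,\Big(\sum_{i\ne j}|F_{ij}|^2\Big)^{1/2},
\]
so $D_j\ge0$.

Let $\overline\nabla$ be the connection of $g$. Then $\overline\nabla_{e_i}T=\theta p_ie_i$ and $|\overline\nabla_TT|_g=\theta|\nabla N|/N$. Put $b_\alpha=\bb(\overline\nabla_\alpha T)$. The connection $\overline\nabla-b$ preserves $g$ and $T$, and hence the inner product. Therefore
\[
e_\alpha\langle U,U'\rangle=\langle\overline\nabla_\alpha U,U'\rangle+\langle U,\overline\nabla_\alpha U'\rangle-2\langle U,[b_\alpha,U']\rangle .
\]
By the Bianchi identity and Ricci-flatness, the curvature form $\bF=\theta^2F$ is closed and coclosed with respect to $\overline\nabla$. Put
\[
\cT_{\alpha\beta}=\langle\bF_{\alpha\lambda},\bF_\beta{}^\lambda\rangle-\tfrac14g_{\alpha\beta}\langle\bF_{\kappa\lambda},\bF^{\kappa\lambda}\rangle .
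\]
In its divergence, the terms containing $\overline\nabla\bF$ cancel as for the Maxwell stress tensor. What remains is
\[
\overline\nabla^\alpha\cT_{\alpha\beta}
=-2\langle\bF_{\alpha\lambda},[b^\alpha,\bF_\beta{}^\lambda]\rangle
+\tfrac12\langle\bF_{\kappa\lambda},[b_\beta,\bF^{\kappa\lambda}]\rangle .
\]
Write the vector field $-\cT^{\alpha\beta}T_\beta$ as $\cT_{00}T+Z$ with $Z$ spatial. Taking its divergence gives
\[
T(\cT_{00})+\theta\cT_{00}+N^{-1}\Div(NZ)
=2\theta\sum_{i,j}p_i\langle\bF_{ij},[\bb_i,\bF_{0j}]\rangle-\theta\sum_ip_i\cT_{ii}+O(\theta^5|\nabla N|).
\]
Now $\cT_{00}=\theta^4Q$ and, as $\sum p_i=1$,
\[
\cT_{00}+\sum_ip_i\cT_{ii}=\sum_j(1-p_j)|\bF_{0j}|^2+\sum_{i,j}p_j|\bF_{ij}|^2 .
\]
Let $D'$ be $D$ with $|P|$ replaced by $1$, so that $D'=D+O(|\rho|)$. We obtain
\[
T(\cT_{00})+N^{-1}\Div(NZ)=\theta^5\big(D'-4Q+O(|\nabla N|)\big).
\]
Put $J=\theta^{-5}NZ$. Since $\partial_\tau=-N\theta^{-1}T$ and $\partial_\tau\theta=\theta$,
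\[
\partial_\tau Q=4(N-1)Q-ND'+\Div J+O(|\nabla N|).
\]
The type-I condition bounds $Q$, $D$ and $|J|$. Equation (\ref{en}) now follows from (\ref{lapse}).
\end{proof}

The equality case is needed with the weight $a$ from (\ref{a}).

\begin{proposition} \label{rigid}
If a limit flow from Proposition \ref{cpt}(b) has $N\equiv1$, and $aD=0$ almost everywhere, then it lies in $\cK_0$.
\end{proposition}
\begin{proof}
The limit exists for all $\tau\in\mathbb R$ and has $|\Rm_\gamma|\le C$. By (\ref{con})--(\ref{lapse}) we have $|P|=1$ and $\partial_\tau P=S$. Hence $P\le I$ and $\Tr(PS)=0$. Note that $P$ has the eigenvalue $1$ exactly when $P^2=P$, and then it has rank one. We claim that almost everywhere,
\begin{equation} \label{claim}
S=0,\qquad\text{and}\qquad \Rm_\gamma=0\ \text{ where }P^2\ne P .
\end{equation}
There are three cases.

Suppose that $a(\tau,x)=0$. Lengths are nondecreasing in $\tau$, so some $v\ne0$ has constant length on $[\tau,\tau+1]$. On this interval $Pv=v$, so $P$ is the orthogonal projection onto $v$. By (\ref{ev}) the covector $\gamma(v,\cdot)$ is constant, and hence so is $P$. Thus $P^2=P$ on $\{a=0\}$, and $S=\partial_\tau P=0$ almost everywhere on this set.

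Suppose that $D=0$ and $P^2=P$, say $p_1=1$. Then $0=D_1=2|F_{01}|^2$ and $S=E$, so $SP=PS=0$. Hence $\partial_\tau(P^2-P)=-S$. This derivative vanishes almost everywhere on $\{P^2=P\}$.

Suppose that $D=0$ and $P^2\ne P$. Then every $p_j<1$, and
\[
(1-p_j)D_j=\sum_{i\ne j}\Big(\big|(1-p_j)F_{ij}+p_i[\bb_i,F_{0j}]\big|^2
+p_i^2\big(|F_{0j}|^2-|[\bb_i,F_{0j}]|^2\big)\Big).
\]
As $\bb_i$ is in the kernel of $[\bb_i,\cdot\,]$, we have $|F_{0j}|^2-|[\bb_i,F_{0j}]|^2\ge E_{ij}^2$. So for $i\ne j$,
\begin{equation} \label{ker}
p_iE_{ij}=0,\qquad (1-p_j)F_{ij}^{\rm rot}=p_i\,e_i\wedge Ee_j .
\end{equation}
Put $c_i=p_i(1-p_i)$. The antisymmetry of $F_{ij}$ gives $c_i\,e_i\wedge Ee_j=c_j\,Ee_i\wedge e_j$. Fix $i$ with $p_i\ne0$. By the first equation in (\ref{ker}), $Ee_i=\lambda c_ie_i$ for some $\lambda$, and $Ee_j\perp e_i$ for $j\ne i$. It follows that $E=\lambda(P-P^2)$. Then
\[
0=\Tr(PS)=(\lambda-1)\sum_jp_j^2(1-p_j),
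\]
so $\lambda=1$. Comparing (\ref{ker}) with (\ref{gauss}) gives $\Rm_\gamma=0$. This proves (\ref{claim}).

Hence $P$ is independent of $\tau$. Choose a $W^{2,p}$-regular slice $\tau_1$, with $p>n$, on which (\ref{claim}) holds almost everywhere. It is Ricci-flat, so its metric is smooth in harmonic coordinates \cite{DK}. In these coordinates
\[
\gamma(\tau)=\gamma(\tau_1)\big(e^{2(\tau-\tau_1)(I-P)}\cdot,\cdot\big)
\]
is a smooth curve of $W^{1,p}$-metrics whose distributional Ricci tensors vanish. Differentiating at $\tau_1$ and using (\ref{con}) gives $\triangle P_{ij}+2R_{ikjl}P^{kl}=0$. So $P$ is smooth, and
\[
0=\tfrac12\triangle|P|^2=|\nabla P|^2-2\sum_{i\ne j}R_{ijij}\,p_ip_j .
\]
The sum vanishes, since at each point the curvature is zero or $P$ has rank one. Thus $P$ is parallel and has constant eigenvalues.

If $P^2\ne P$ then the slice is flat by (\ref{claim}). If $P^2=P$ then locally $\gamma(\tau)=dy^2+e^{2(\tau-\tau_1)}\gamma'$, and the curvature bound as $\tau\to-\infty$ makes $\gamma'$ flat. In either case the flow is locally of the form (\ref{kasner}).
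\end{proof}

Put $\Theta=a^2D+|N-1|$.

\begin{lemma} \label{eps}
(a) Suppose that $\tau_i\to\infty$ and that $\int_{\tau_i-r}^{\tau_i+r}\cA_r\Theta(\tau,x_i)\,d\tau\to0$ for every integer $r\ge1$. Then each subsequential limit of $(\cE_{t_0e^{-\tau_i}},x_i)$ lies in $\cK_0$.

(b) Given $\epsilon>0$, there are an integer $r\ge1$ and a $c>0$ so that if $j\ge r$ and $(j,x)$ is $\epsilon$-bad, then $\int_{j-r}^{j+r}\cA_r\Theta(\tau,x)\,d\tau\ge c$.
\end{lemma}
\begin{proof}
(a) By Lemma \ref{avg}(1),(3), the pullbacks of $\Theta$ tend to zero in $L^1_{loc}$ on each chart of the limit. There $N$, $a$ and $P$ converge locally uniformly, and $F$ converges weakly in $L^2_{loc}$. The integral of a nonnegative quadratic form is weakly lower semicontinuous. So the limit has $\Theta=0$ almost everywhere, and Proposition \ref{rigid} applies.

(b) If not, then by Lemma \ref{avg}(1) there are $\epsilon$-bad pairs $(j_i,x_i)$ with $j_i\to\infty$ for which these integrals tend to zero for each fixed $r$. Choose $\tau_i\in[j_i,j_i+1]$ at which the flow is not $\epsilon$-close to $\cK_0$. Proposition \ref{cpt}(b) and part (a) give a contradiction.
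\end{proof}

\subsection{Kasner asymptotics} \label{s3.2}

In this subsection and the next, $X$ is compact and (\ref{hyp}) holds. We call a function on $[0,\infty)\times X$ {\em integrable} if it is in $L^1(d\mu_\tau\,d\tau)$. Condition (\ref{hyp}) says that $\rho_+$ is integrable. From (\ref{lapse}),
\begin{equation} \label{vol}
\frac{d}{d\tau}\mu_\tau(X)=\int_XN\rho\,d\mu_\tau .
\end{equation}
Theorem 1.4 of \cite{L3} assumes that $\int_0^\infty\sup_X\rho_+\,d\tau<\infty$. By (\ref{vol}) and Gronwall's inequality, that assumption bounds $\mu_\tau(X)$ and so implies (\ref{hyp}).

\begin{lemma} \label{int}
The volume $\mu_\tau(X)$ is bounded, and the following are integrable:
\[
\Upsilon,\quad |\triangle N|,\quad |\nabla^2N|^2,\quad |\nabla N||\nabla P|,\quad |N-1||\nabla P|^2,\quad D .
\]
\end{lemma}
\begin{proof}
By (\ref{vol}) and the two-sided bound on $N$, the volume is bounded and $\rho$ is integrable. As $(1-\triangle)^{-1}$ is a contraction of $L^1$, equation (\ref{lapse}) shows that $N-1$ and $\triangle N$ are integrable. They are also bounded, so Bochner's formula gives $\int_X|\nabla^2N|^2\le C\int_X|\triangle N|$.

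Fix $1<q<\frac n{n-1}$ and $r=r_0/4$. The interior estimate for the Laplacian gives
\[
\|N-1\|_{W^{1,q}(\widetilde B(3r))}\le C\,\widetilde\cA_{4r}(|N-1|+|\triangle N|).
\]
H\"older's inequality, the $L^p$-bounds on $\nabla P$ and Lemma \ref{avg}(3) then give
\[
\cA_r\big(|\nabla N|(1+|\nabla P|)+|N-1||\nabla P|^2\big)\le C\cA_{4r}(|N-1|+|\triangle N|).
\]
By Lemma \ref{avg}(2), the function being averaged on the left is integrable. In particular $\Upsilon$ is integrable. Integrating (\ref{en}) now shows that $D$ is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Since $N-1$ is integrable, the density $d\mu_\tau/d\mu_0$ has finite total variation in $\tau$ at almost every $x$. So for almost every $x\in X_+$ it has a positive limit, and hence a positive lower bound. It follows that for any integrable $f$,
\begin{equation} \label{ae}
\int_0^\infty|f(\tau,x)|\,d\tau<\infty\quad\text{for almost every }x\in X_+ .
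\end{equation}
By Lemmas \ref{int} and \ref{avg}(2), this applies to $f=\cA_r\Theta$ for every integer $r\ge1$. Proposition \ref{cpt}(b) and Lemma \ref{eps}(a) finish the proof.
\end{proof}

\subsection{Kasner exponents} \label{s3.3}

Now let $n=3$. With a local orientation, put $B_{ij}=\varepsilon_i{}^{kl}\nabla_kP_{lj}$. Then $E$ and $B$ are the normalized electric and magnetic parts of the curvature. They are symmetric, traceless and bounded.

Put $G=E^2+B^2$. The curvature operator $F^{\rm rot}$ on $\Lambda^2\mathbb R^3\cong\mathbb R^3$ is $-E$, and the remaining components are given by the Codazzi equation. For distinct $i,j,k$ one finds $|F_{0j}|^2=G_{jj}$, $|F_{ij}|^2=G_{kk}$ and
\[
\langle F_{ij},[\bb_i,F_{0j}]\rangle=E_{jj}E_{kk}-E_{jk}^2+B_{jj}B_{kk}-B_{jk}^2=G_{ii}-\tfrac12\Tr G .
\]
Hence $D=6\Tr(PG)+O(|\rho|)$.

For a symmetric traceless $W$, put $q(W)=4\Tr(PW^2)+\rho|W|^2$. A superscript $0$ denotes the traceless part of a matrix, which need not be symmetric.

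\begin{lemma} \label{alg}
We have $q(W)\ge|(PW)^0|^2$.
\end{lemma}
\begin{proof}
Take $|W|=1$. The Cayley--Hamilton theorem gives $W^3=\frac12W+(\det W)I$, so $\Tr W^4=\frac12$. Expanding the square shows that $q(W)=|P-I+2W^2|^2$. Also, $(P-I+2W^2)W=PW+2(\det W)I$. The lemma follows.
\end{proof}

As $D=\frac32(q(E)+q(B))+O(|\rho|)$, both $q(E)$ and $q(B)$ are integrable.

Put $s_m=\Tr(SP^m)$. Commuting derivatives, using (\ref{con}), and expressing the three dimensional curvature tensor through $S$, we get
\begin{equation} \label{comm}
\nabla^k\nabla_iP_{jk}=\big(2SP+PS-S-s_1I+\tfrac12\rho(I-P)\big)_{ij}.
\end{equation}
We have $|B|^2=|\nabla P|^2-\nabla^kP^{ij}\nabla_iP_{jk}$. So the vector field $V_k=P^{ij}\nabla_iP_{jk}$ satisfies
\begin{equation} \label{V}
\Div V=|\nabla P|^2-|B|^2+3s_2-2s_1+O(|\rho|).
\end{equation}

\begin{lemma} \label{grad}
For each $\delta>0$, the function $|\nabla P|^2$ is integrable on $\{|\det P|\ge\delta\}$.
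\end{lemma}
\begin{proof}
Write $f\sim f'$ if $\int_0^\tau\int_X(f-f')\,d\mu_\sigma\,d\sigma$ is bounded in $\tau$. Integrable functions and divergences are $\sim0$. By Lemma \ref{int}, so are the $\tau$-derivatives of bounded functions and, after integrating by parts, the functions $\langle\nabla^2N,P^m\rangle$. Differentiating $\Tr P^{m+1}$ therefore gives $s_m\sim0$. Differentiating $s_2$ gives
\begin{equation} \label{s2dot}
0\sim\langle\partial_\tau\Ric,P^2\rangle+2\Tr(PS\,\partial_\tau P).
\end{equation}

The variation formula for the Ricci tensor is
\[
\partial_\tau\Ric_{ij}=\triangle(NP_{ij})+\nabla_i\nabla_jN-\nabla^k\nabla_i(NP_{jk})-\nabla^k\nabla_j(NP_{ik}).
\]
Write $NP=P+(N-1)P$ and pair with $P^2$. After one integration by parts, the terms containing $N-1$ are $O(|\nabla N||\nabla P|+|N-1||\nabla P|^2)$, which is integrable. Using (\ref{comm}),
\[
\langle\partial_\tau\Ric,P^2\rangle\sim\langle\triangle P,P^2\rangle-2(3s_3-s_2-s_1)\sim-2\sum_k\Tr\big(P(\nabla_kP)^2\big).
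\]

The Cayley--Hamilton theorem gives $PS=PE+(\det P)I+\frac12\rho P$. Since $\Tr E=0$ and $\Tr S=\rho$, it follows that $\Tr(PS^2)=\Tr(PE^2)+O(|\rho|)$. By Lemma \ref{alg}, $|(PS)^0|^2\le2q(E)+O(|\rho|)$. Hence by (\ref{ev}),
\[
|\Tr(PS\,\partial_\tau P)|\le C\big(q(E)+\Upsilon+|\triangle N|+|\nabla^2N|^2\big),
\]
which is integrable. So (\ref{s2dot}) and (\ref{V}) give
\[
\sum_kq(\nabla_kP)\sim\rho|\nabla P|^2\sim\rho\Div V\sim-\langle\nabla\rho,V\rangle .
\]
The vector $V'=V-\frac12\nabla\rho$ has components $\varepsilon_{lik}(BP)_{li}$, so $|V'|^2\le2q(B)$. Thus $-\langle\nabla\rho,V\rangle\le\frac12|V'|^2\le q(B)$. We conclude that the nonnegative function $f=\sum_kq(\nabla_kP)$ is integrable.

Where $|\det P|\ge\delta$, Lemma \ref{alg} gives $\nabla_kP=\xi_kP^{-1}+O(\sqrt f)$ for some covector $\xi$, with constants depending on $\delta$. The equation $\Div P=0$ gives $P^{-1}\xi=O(\sqrt f)$. Hence $|\nabla P|^2=O(f)$ on this set.
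\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Put $z=\Tr P^2-\Tr P^3=-3\det P-\frac12\rho$. At a point $x$ where part (1) holds, we have $N\to1$, $\rho\to0$ and $\liminf z\ge0$. Also, the oscillation of $z(\cdot,x)$ on $[\tau,\tau+1]$ tends to zero. The characteristic polynomial of $P$ is determined by $\rho$ and $z$. So it suffices to show, for fixed rationals $0<\zeta<\zeta'$, that the inequalities
\begin{equation} \label{osc}
\liminf_{\tau\to\infty}z(\tau,x)<\zeta<\zeta'<\limsup_{\tau\to\infty}z(\tau,x)
\end{equation}
hold only on a null subset of $X_+$.

Put $\Gamma=|\nabla P|^2+\Upsilon$ and $Y=-V-(2P-3P^2)\nabla N$. By (\ref{ev}) and (\ref{V}),
\begin{equation} \label{z}
\partial_\tau z=\Div Y+O(\Gamma),\qquad |Y|^2+|\nabla z|^2\le C\Gamma .
\end{equation}
For $m=1,2,3$, let $\Omega_m$ be the set where $z\ge\zeta/m$ and $|N-1|+|\rho|\le mc$. Take $c>0$ small. Then on $\Omega_3$, the determinant of $P$ is bounded away from $0$ and the eigenvalues are bounded above by a constant less than $1$. So $\Gamma$ is integrable on $\Omega_3$. After decreasing $c$, any time-independent covector $\xi$ satisfies
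\begin{equation} \label{contr}
\partial_\tau(|\xi|^2\mu_\tau)\le-c\,|\xi|^2\mu_\tau\quad\text{on }\Omega_3 .
\end{equation}

By uniform continuity there is an $\ell\in(0,1)$ so that a point of $\Omega_2$ stays in $\Omega_3$ when $\tau$ changes by at most $3\ell$. Put $I(\tau)=\int_X1_{\Omega_3}\Gamma\,d\mu_\tau$. Choose $\tau_k\in[2k\ell,(2k+1)\ell]$ with $\sum_kI(\tau_k)<\infty$, and put
\[
\omega_k^2=I(\tau_{k-1})+I(\tau_k)+\int_{\tau_{k-1}}^{\tau_k}I\,d\tau .
\]
Then $\sum\omega_k^2<\infty$.

Let $\eta$ be a Lipschitz function of $(z,N,\rho)$ with values in $[0,1]$, equal to $1$ on $\Omega_1$ and to $0$ off $\Omega_2$. Write $z_k$ and $\eta_k$ for the values at $\tau_k$, and $\|\cdot\|_k$ for the norm in $L^2(\gamma(\tau_k),\mu_{\tau_k})$. The norms $\|\cdot\|_k$ and $\|\cdot\|_{k-1}$ are uniformly comparable. Put $\epsilon=\frac12(\zeta'-\zeta)$. Define Lipschitz functions on $X$ by $u_0=0$ and
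\[
\widetilde u_k=\eta_k\,(u_{k-1}+z_k-z_{k-1}),\qquad
u_k=\min\big(\epsilon,(\widetilde u_k)_+\big),\qquad
o_k=(\widetilde u_k-\epsilon)_+ .
\]
Thus $u_k$ records the recent increase of $z$ up to the level $\epsilon$, and $o_k$ is the overflow.

Since $[\tau_{k-1},\tau_k]\times\{\eta_k\ne0\}\subset\Omega_3$, inequality (\ref{contr}) gives
\[
\|\nabla u_k\|_k\le e^{-c\ell/2}\|\nabla u_{k-1}\|_{k-1}+C\omega_k .
\]
Hence $\sum_k\|\nabla u_k\|_k^2<\infty$. Next, put $\phi_k=\eta_k^2(2u_{k-1}+z_k-z_{k-1})$. Then
\begin{equation} \label{sq}
u_k^2+2\epsilon\,o_k\le\widetilde u_k^{\,2}\le u_{k-1}^2+\phi_k(z_k-z_{k-1}).
\end{equation}
Integrate the derivative of $\int_X\phi_k(z-z_{k-1})\,d\mu_\tau$ over $[\tau_{k-1},\tau_k]$. By (\ref{z}) and an integration by parts,
\[
\Big|\int_X\phi_k(z_k-z_{k-1})\,d\mu_{\tau_k}\Big|
\le C\omega_k\big(\omega_k+\|\nabla\phi_k\|_k\big)
\le C\omega_k\big(\omega_k+\|\nabla u_{k-1}\|_{k-1}\big).
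\]
This is summable in $k$. So is $|\int_Xu_{k-1}^2(d\mu_{\tau_k}-d\mu_{\tau_{k-1}})|$, because $N-1$ is integrable. Integrating (\ref{sq}) and summing gives $\sum_k\int_Xo_k\,d\mu_{\tau_k}<\infty$. As in (\ref{ae}), $\sum_ko_k(x)<\infty$ for almost every $x\in X_+$.

Suppose that part (1) and (\ref{osc}) both hold at $x$. Then there are arbitrarily large $i<j$ with $z_i(x)<\zeta$, $z_j(x)>\zeta'$, and $z_k(x)\ge\zeta$ for $i<k\le j$. For these $k$ we have $\eta_k(x)=1$, so $o_k\ge(z_k-z_{k-1})-(u_k-u_{k-1})$ at $x$. Summing gives $\sum_{i<k\le j}o_k(x)\ge\zeta'-\zeta-\epsilon=\epsilon$. Thus $\sum_ko_k(x)=\infty$, which happens only on a null subset of $X_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
The assumption is that $z_\infty=\lim_{\tau\to\infty} z(\tau,x)$ is positive. By (\ref{ae}) and Lemmas \ref{int} and \ref{grad}, for almost every such $x$ the function $|B|^2+|\nabla^2N|^2+|N-1|$ has finite integral along $[0,\infty)\times\{x\}$. By (\ref{ev}),
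\[
\langle E,P\rangle=z+s_1=z+\tfrac12\partial_\tau\rho+O(|N-1|+|\nabla^2N|).
\]
So $\int_\tau^{\tau+1}\langle E,P\rangle\,d\sigma\to z_\infty$ at $x$. As $|P|\to1$, we get
\[
\liminf_{\tau\to\infty}\int_\tau^{\tau+1}(|E|^2-|B|^2)(\sigma,x)\,d\sigma\ge z_\infty^2 .
\]
The Kretschmann scalar is $8\theta^4(|E|^2-|B|^2)$, which proves the claim.
\end{proof}

\subsection{Kasner time intervals} \label{s3.4}

We return to an arbitrary type-I flow, with $n\ge2$ and $X$ possibly noncompact. Call $(k,x)$ {\em $\delta$-quiet} if $\Upsilon\le\delta$ on $[k,k+\delta^{-1}]\times B_k(x,\delta^{-1})$.

We first localize (\ref{en}). The gradient of a fixed cutoff function need not decay in $\tau$, since there may be no particle horizon. We compensate with a weight that grows only while all directions are expanding.

\begin{proposition} \label{local}
Given $\epsilon>0$, there is a $C_\epsilon$ so that for every integer $\Lambda\ge1$ and all sufficiently small $\delta>0$, the following holds. Suppose that $(k,x)$ is $\delta$-quiet, and put
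\[
\nu^*(y)=\max\{\nu_\epsilon(y';k,k+\Lambda):d_{k+\Lambda}(y,y')<2\}.
\]
Then $\int_{B_k(x,6)}\nu^*\,d\mu_k\le C_\epsilon\sqrt\Lambda\,\mu_k(B_k(x,1))$.
\end{proposition}
\begin{proof}
The function $\nu^*$ is lower semicontinuous, hence measurable. Take $r$ from Lemma \ref{eps}(b). Put $U_s=B_k(x,s)$, $m=\mu_k(U_1)$ and $r_1=2r+14$. The constants below may depend on $\epsilon$ but not on $\Lambda$.

On the region where $\Upsilon\le\delta$ we have $I-NP\ge-C\delta$. Take $\delta$ small in terms of $\Lambda$ and $r$, and in particular $\delta\Lambda\le1$. Then on $U_{r_1+2}$, for $k\le\sigma\le\tau\le k+\Lambda+1$,
\begin{equation} \label{mono}
\tfrac12\mu_k\le\mu_\tau\le2\mu_k,\qquad \gamma(\sigma)\le4\gamma(\tau).
\end{equation}
A fixed covector $\xi$ there satisfies $\log|\xi|_{\sigma+1}-\log|\xi|_\sigma\le-a(\sigma)+C\delta$. Integrate this in $\sigma$, and use that $\log|\xi|_\sigma$ is uniformly Lipschitz. We get
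\begin{equation} \label{decay}
|\xi|_\tau\le Ce^{-\int_\sigma^\tau a}\,|\xi|_\sigma\qquad(k\le\sigma\le\tau\le k+\Lambda).
\end{equation}

Let $\chi:X\to[0,1]$ be $1$-Lipschitz for $\gamma(k)$, equal to $1$ on $U_{r_1}$ and to $0$ off $U_{r_1+1}$. Put $w(\tau,y)=\int_k^\tau a^2(\sigma,y)\,d\sigma$. Then $w\le C\Lambda$ and $\partial_\tau w\le C$. By (\ref{decay}) and $a+|\nabla a|\le C$,
\[
|\nabla w|\le C\int_k^\tau a(\sigma)e^{-\int_\sigma^\tau a}\,d\sigma\le C,\qquad
w|\nabla\chi|\le C\Big(\int_k^\tau a\Big)e^{-\int_k^\tau a}\le C .
\]
Multiply (\ref{en}) by $\chi w$ and integrate by parts. Since $\mu_k(U_{r_1+1})\le Cm$,
\[
\int_k^{k+\Lambda}\int_X\chi\,wD\,d\mu_\tau\,d\tau\le C\Lambda m .
\]
So the integral of $\chi a^2D$ over $\{w>\sqrt\Lambda\}$ is at most $C\sqrt\Lambda\,m$. The same bound holds over $\{w\le\sqrt\Lambda\}$, because $a^2=\partial_\tau w$ and $D\le C$. Hence
\begin{equation} \label{theta}
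\int_k^{k+\Lambda}\int_{U_{r_1}}\Theta\,d\mu_\tau\,d\tau\le C\sqrt\Lambda\,m .
\end{equation}

Let $y\in U_6$ and $d_{k+\Lambda}(y,y')<2$. By (\ref{mono}), for $\tau\in[k,k+\Lambda]$ we have $B_\tau(y',r)\subset B_\tau(y,r+4)\subset U_{r_1}$. Apply Lemma \ref{eps}(b) to the $\epsilon$-bad pairs $(j,y')$ with $k+r\le j\le k+\Lambda-r$, and use Lemma \ref{avg}(1). This gives
\[
\nu^*(y)\le2r+C\int_k^{k+\Lambda}\cA_{r+4}\Theta(\tau,y)\,d\tau .
\]
Now integrate over $U_6$, using (\ref{mono}), Lemma \ref{avg}(2) and (\ref{theta}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We have $\Upsilon=0$ on $\cK$. Since $\rho=|P|^2-1$, the function $\Upsilon$ converges locally uniformly under $C^{1,\alpha}$-convergence. So for each $\delta$, the pair $(k,x)$ is $\delta$-quiet for all large $k$. As $B_{h(t)}(x,t/n)=B_k(x,1)$, the theorem follows from Proposition \ref{local}.
\end{proof}

The next proposition needs no assumption on the scalar curvature.

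\begin{proposition} \label{count}
Almost every $x\in X$ has the following property. Let $M_i\to\infty$ be integers. Suppose that for each $\delta>0$, the number of $k<M_i$ for which $(k,x)$ is not $\delta$-quiet is $o(M_i)$. Then $\nu_\epsilon(x;0,M_i)=o(M_i)$ for each $\epsilon>0$.
\end{proposition}
\begin{proof}
Fix rational $\epsilon,\beta\in(0,1)$. Let $\Lambda$ be a large integer, chosen below. Take $\delta$ as in Proposition \ref{local} and its proof. Say that the $j$-th step of $x$ has type $0$ if $(j\Lambda,x)$ is not $\delta$-quiet. Otherwise it has type $1$ if $\nu_\epsilon(x;j\Lambda,(j+1)\Lambda)\le\beta\Lambda$, and type $2$ if not.

Let ${\mathcal N}_j$ be a maximal $1$-separated set for $d_{j\Lambda}$. For $v\in{\mathcal N}_j$, put $B(v)=B_{j\Lambda}(v,1)$ and $m(v)=\mu_{j\Lambda}(B(v))$. For each $j$ these balls cover $X$, with uniformly bounded overlap. For $v\in{\mathcal N}_j$ and $v'\in{\mathcal N}_{j+1}$, write $v\to_\iota v'$ if the $j$-th step of some point of $B(v)\cap B(v')$ has type $\iota$. We claim that
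\begin{equation} \label{step}
\sum_{v':\,v\to_\iota v'}m(v')\le\kappa_\iota\,m(v),
\end{equation}
where $\kappa_0\ge1$ depends on $\Lambda$, $\kappa_1\ge1$ does not, and $\kappa_2=CC_\epsilon/(\beta\sqrt\Lambda)$.

For $\iota=0$ this follows from volume comparison, since metrics and measures change by a factor of at most $e^{C\Lambda}$ during a step. For $\iota=1,2$, if the sum is nonempty we can fix $x_0\in B(v)$ with $(j\Lambda,x_0)$ $\delta$-quiet. By (\ref{mono}), all of the balls $B(v')$ lie in $B_{j\Lambda}(x_0,6)$, where $\mu_{(j+1)\Lambda}\le2\mu_{j\Lambda}$. This gives the case $\iota=1$. If $\iota=2$ then $\nu^*>\beta\Lambda$ on each $B(v')$, and Proposition \ref{local} gives the claim.

Fix $v_0\in{\mathcal N}_0$ and a sequence of $l$ types, in which $\iota$ occurs $l_\iota$ times. Consider the points of $B(v_0)$ whose first $l$ steps have these types. They are covered by the balls $B(v_l)$ at the ends of the corresponding chains $v_0\to v_1\to\dots\to v_l$. By (\ref{step}), their outer $\mu_{l\Lambda}$-measure is at most $m(v_0)\kappa_0^{l_0}\kappa_1^{l_1}\kappa_2^{l_2}$. At these points, (\ref{lapse}) and (\ref{mono}) give $d\mu_0/d\mu_{l\Lambda}\le2^le^{n\Lambda l_0}$.

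Choose $\Lambda$ so that $6\kappa_1\kappa_2^\beta\le\frac14$. Then choose $\beta'>0$ so that $(e^{n\Lambda}\kappa_0)^{\beta'}\le2$. There are $3^l$ sequences of types. So the set of points of $B(v_0)$ with $l_0\le\beta'l$ and $l_2\ge\beta l$ has outer $\mu_0$-measure at most $2^{-l}m(v_0)$. By the Borel--Cantelli lemma, for almost every $x\in X$ and all large $l$, the inequality $l_0\le\beta'l$ implies $l_2<\beta l$.

Take such an $x$, a sequence $M_i$ as in the statement, and $l=\lfloor M_i/\Lambda\rfloor$. Then $l_0=o(l)$. So for large $i$,
\[
\nu_\epsilon(x;0,M_i)\le\Lambda(l_0+l_2+1)+\beta\Lambda l_1\le2\beta M_i+o(M_i).
\]
Taking the union of the null sets over all $\epsilon$ and $\beta$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We verify the hypothesis of Proposition \ref{count}, following the proof of \cite[Theorem 1.5]{L3}. By (\ref{lapse}) and the maximum principle, $N\ge(1+\sup_X\rho_+)^{-1}$. The right side tends to $1$, so
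\[
\int_0^M|N-1|(\tau,x)\,d\tau=\log\frac{d\mu_0}{d\mu_M}(x)+o(M).
\]
Under the first volume assumption this is $o(M_i)$ along some sequence $M_i\to\infty$. Under the second it is $o(M_i)$ for $M_i=i$.

It remains to show that for each $\delta$ there are $r,c>0$ so that if $k\ge r$ and $(k,x)$ is not $\delta$-quiet, then $\int_{k-r}^{k+r}|N-1|(\tau,x)\,d\tau\ge c$. If this fails, a sequence of such pairs gives a limit flow with $\rho\le0$, $N\ge1$, and $N=1$ at the basepoint for all times. The strong maximum principle, applied to (\ref{lapse}), gives $N\equiv1$ and $\rho\equiv0$. So the pairs in the sequence are eventually $\delta$-quiet, which is a contradiction.
\end{proof}

\section{Examples} \label{s4}

\begin{example}
The following are discussed in \cite[Section 4]{L3}. A Lorentzian cone over a compact hyperbolic manifold satisfies (\ref{hyp}) and has $X_+=\emptyset$. Its blowups are not Kasner. The Kantowski--Sachs and Taub--NUT solutions satisfy (\ref{hyp}) with $X_+=X$. Their limiting exponents are $(\frac23,\frac23,-\frac13)$ and $(1,0,0)$. The second has bounded Kretschmann scalar, so the exception in Theorem \ref{A}(3) is needed.

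The Mixmaster flows that approach a heteroclinic cycle satisfy the hypotheses of Theorem \ref{B}. Their exponents do not converge, so Theorem \ref{A}(2) does not extend to that setting.
\end{example}

\begin{example} \label{RT}
The equations $R=0$ and $L=\frac13$ have local solutions that are not Kasner. Put $f=\cos(x\cos u+y\sin u)$. Where $f>0$ and $r>0$, consider
\[
g=\frac{r^2}{f^2}(dx^2+dy^2)-2\,du\,dr+\Big(1+2r\frac{f_u}{f}\Big)du^2 .
\]
Since $f^2(\partial_x^2+\partial_y^2)\log f=-1$, this is a vacuum Robinson--Trautman metric with zero mass \cite[Section 28.1]{S}. With $\partial=\partial_x+i\partial_y$, its only nonzero Weyl component is a nonzero multiple of $r^{-1}\partial\big(f^2\partial(f_u/f)\big)$. At $u=0$ this expression equals $-2ir^{-1}\cos^2x$. So there the metric has Petrov type N, which no Kasner metric has.

On the other hand, put $\varsigma=r/f$. Direct computation gives
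\[
g(d\varsigma,d\varsigma)=\frac{f_x^2+f_y^2-1}{f^2}=-1,\qquad
\Box_g\log\varsigma=-\frac{1+f^2(\partial_x^2+\partial_y^2)\log f}{r^2}=0 .
\]
The level sets of $\varsigma$ are therefore equidistant, with $H=-1/\varsigma$. Thus $t=3\varsigma$ and $L=\frac13$, and (\ref{lapse}) gives $R=0$.
\end{example}

\end{document}
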